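\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cac}[1]{\mathfrak K_{#1}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\Det}{\mathrm{Det}}
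\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}

\title{Curves of small degree decide when cactus varieties have determinantal equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buczy\'nska, Buczy\'nski and Farnik proved that a sufficiently ample line bundle on a projective scheme has a splitting $A\otimes B$ whose multiplication matrix defines the first $r$ cactus varieties by its minors. We determine how much positivity is needed, for arbitrary splittings. Beyond a fixed line bundle independent of $r$, it suffices that $A$ and $B$ contain $r$ copies of a very ample line bundle. If they contain only $4\sqrt r$ copies, it suffices that the inequalities of Eisenbud, Koh and Stillman hold on all curves of degree at most $\frac13\sqrt r$. These inequalities are also necessary, except on smooth rational curves where the degrees of $A$ and $B$ differ by at most one. The order $\sqrt r$ is optimal. Under the same hypotheses the minors define the $r$-th cactus scheme away from the preceding cactus variety.
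\end{abstract}

{\footnotesize\noindent\textbf{keywords:} cactus varieties, determinantal equations, effective bounds, regularity, Hilbert functions\par}

\tableofcontents

\section{Introduction}

The base field $\kk$ is algebraically closed and its characteristic is arbitrary. A \emph{curve} is always projective, reduced and irreducible, and $g(C)$ is its arithmetic genus.

\subsection{Cactus varieties and splittings}

Let $X$ be a projective scheme and $L$ a very ample line bundle. The $r$-th \emph{cactus variety} $\cac r(X)\subset\PP(H^0(L)^*)$ is the closure of the union of the linear spans $\spn R$ of finite subschemes $R\subset X$ of degree at most $r$. In particular $\cac0(X)=\emptyset$. We say that a matrix $M$ of linear forms has \emph{property $\Det_r$} if
\[
\cac s(X)=\{\rk M\le s\}\quad\text{as sets, for all }0\le s\le r.
\]
A splitting $L=A\otimes B$ gives the matrix $M_{A,B}$ of the multiplication of sections. We view a point $p\in\PP(H^0(L)^*)$ as a functional, and $M_{A,B}(p)$ as the bilinear form $(a,b)\mapsto p(ab)$ on $H^0(A)\times H^0(B)$. If $p\in\spn R$, then the left and right kernels of this form contain all sections vanishing on $R$. Hence always $\cac s(X)\subset\{\rk M_{A,B}\le s\}$.

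By the main theorem of Buczy\'nska, Buczy\'nski and Farnik \cite{BBF}, for fixed $r$ every sufficiently ample $L$ has a splitting, of a special shape, such that $M_{A,B}$ has $\Det_r$. They ask whether arbitrary sufficiently ample $A$ and $B$ will do, which scheme the minors define, and which line bundles are ample enough \cite[\S\S6.1, 6.3, 6.4]{BBF}.

\subsection{How ample is sufficiently ample}

To measure positivity we fix an auxiliary embedding $X\subset\PP^N$ with $N\ge2$. Twists, degrees of curves and Castelnuovo--Mumford regularity refer to it. We write $\cJ_X\subset\cO_{\PP^N}$ for the ideal sheaf of $X$.

\begin{defin}
A line bundle $D$ on $X$ is \emph{admissible} if, for all nef line bundles $P$ and $P'$:
\begin{itemize}
\item[(A1)] $D\otimes P$ is $0$-regular,
\item[(A2)] $H^0(D\otimes P)\otimes H^0(D\otimes P')\to H^0(D^2\otimes P\otimes P')$ is surjective,
\item[(A3)] $\cJ_X/\cJ_X^2\otimes D(1)$ is globally generated.
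\end{itemize}
We fix such a $D$. For an integer $m\ge0$, a line bundle $A$ is \emph{$m$-positive} if $A\otimes D^{-1}(-m)$ is nef.
\end{defin}

Admissible line bundles always exist, and on a smooth complex $n$-fold one can take $D=\omega_X(n+1)$, see Lemma~\ref{lem_adm}. Our first result holds for all splittings and is linear in $r$.

\begin{thm}\label{thm_linear}
If $r\ge1$ and $A$, $B$ are $r$-positive, then $M_{A,B}$ has $\Det_r$.
\end{thm}

Thus the theorem of \cite{BBF} holds whenever $L\otimes D^{-2}(-2r)$ is nef. On a smooth complex $n$-fold, each factor can be any nef twist of $\omega_X(n+1+r)$. As a bound valid for all $X$ this is optimal: $\Det_r$ fails for $A=\cO(r-1)$ and $B=\cO(r+1)$ on $\PP^n$ if $r\ge2$, by Proposition~\ref{prop_nec}. For a given $X$ much less can suffice, and the precise answer is expressed by curves.

For a curve $C\subset X$ put $\eps(C)=1$ if $g(C)>0$ and $A|_C\simeq B|_C$, and $\eps(C)=0$ otherwise. Define
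\[
\rho(C)=\min(A\cdot C,\,B\cdot C)-2g(C)-\eps(C).
\]
Call $C$ \emph{balanced} if $C\simeq\PP^1$ and $|A\cdot C-B\cdot C|\le1$. We say that $A$ \emph{separates} a finite scheme $Z$ if $H^0(A)\to H^0(A|_Z)$ is surjective. It is \emph{$r$-very ample} if it separates all $Z$ of degree at most $r+1$. The following is our main result.

\begin{thm}\label{thm_main}
Let $r\ge1$ and let $A$, $B$ be $m$-positive with $m\ge4\sqrt r$. Consider the conditions:
\begin{itemize}
\item[(i)] $\rho(C)\ge r$ for every curve $C\subset X$ of degree at most $\frac13\sqrt r$;
\item[(ii)] $A$ and $B$ are $r$-very ample, and no curve of degree at most $\frac13\sqrt r$ has $\eps(C)=1$ and $A\cdot C=2g(C)+r$;
\item[(iii)] $M_{A,B}$ has $\Det_r$.
\end{itemize}
Then \textup{(i)} $\Leftrightarrow$ \textup{(ii)} $\Rightarrow$ \textup{(iii)}. Conversely, \textup{(iii)} implies the inequality in \textup{(i)} for each of these curves that is not balanced.
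\end{thm}

So the three conditions are equivalent if $X$ contains no smooth rational curve. They are also equivalent on every $X$ if $B\otimes A^{-1}$ is a product of two ample line bundles. Balanced curves have to be excluded from the converse: on $\PP^1$, Sylvester's theorem says that the middle Hankel matrix has $\Det_r$ for all $r$.

The same hypotheses control the scheme structure. If $L$ is $(r-1)$-very ample, the spans of subschemes of degree $r$ form a $\PP^{r-1}$-bundle $\mathcal S_r$ over the Hilbert scheme $\mathrm{Hilb}_r(X)$. Its scheme-theoretic image in $\PP(H^0(L)^*)$ is the flat version of the cactus scheme of \cite{BK}.

\begin{thm}\label{thm_scheme}
Suppose $A$ and $B$ are as in Theorem~\ref{thm_linear}, or as in Theorem~\ref{thm_main} and satisfy \textup{(i)}. Then the morphism from $\mathcal S_r$ to the scheme defined by the $(r+1)\times(r+1)$ minors of $M_{A,B}$ is an isomorphism over the complement of $\cac{r-1}(X)$.
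\end{thm}

The hypothesis $m\ge4\sqrt r$ has the optimal order of growth, and no amount of very ampleness can replace it.

\begin{thm}\label{thm_abelian}
Let $X=E\times E$ for an elliptic curve $E$. There is an integer $c>0$ with the following property. For all $m,k\ge1$ there are $m$-positive and $k$-very ample $A$ and $B$ such that $\cac r(X)\ne\{\rk M_{A,B}\le r\}$ for $r=cm^2$.
\end{thm}

In most situations, however, this hypothesis is automatic. Let $\sigma\subset N^1_{\mathbb R}(X)$ be a cone spanned by finitely many globally generated classes. The nef cone is of this kind if $X$ has Picard number one, is toric, or is a Mori dream space. On any $X$, each closed cone whose non-zero elements are ample lies in such a $\sigma$.

\begin{cor}\label{cor_cone}
Let $\dim X>0$. There is $m_0$, independent of $r$, with the following property. Suppose the classes of $A\otimes D^{-1}$ and $B\otimes D^{-1}$ lie in $\sigma$, and the largest $m$ for which $A$ and $B$ are both $m$-positive is at least $m_0$.
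\begin{itemize}
\item[(1)] For every $r\ge1$, if $A$ is $r$-very ample and $B$ is $(r+1)$-very ample, then $M_{A,B}$ has $\Det_r$.
\item[(2)] If no curve is balanced, then the largest $r$ for which $M_{A,B}$ has $\Det_r$ is exactly $\min\{\rho(C)\mid\deg C\le m\}$.
\end{itemize}
\end{cor}

Finally we allow arbitrary matrices, as in the statement of \cite{BBF}.

\begin{cor}\label{cor_asymp}
Let $\dim X>0$, let $P$ be ample, and let $\mu$ be the minimum of $P\cdot C$ over all curves. Let $r(d)$ be the supremum of those $r$ for which some matrix of linear forms on $\PP(H^0(P^d)^*)$ has $\Det_r$. Then $r(d)\ge\frac12\mu d-O(1)$. If $\mu$ is attained on a curve of positive genus, then also $r(d)\le\frac12\mu d$ for $d\gg0$.
\end{cor}

\subsection{Earlier results on determinantal equations}

When $X$ itself is a smooth curve, the sufficiency of $\rho(X)\ge r$ is known. Eisenbud, Koh and Stillman \cite{EKS} treated $r=1$. Higher secant varieties were handled set-theoretically by Ravi \cite{Ra}, scheme-theoretically by Ginensky \cite{Gi}, and ideal-theoretically in characteristic zero by Agostini and Park \cite[Thm~A]{AP}. Theorem~\ref{thm_main} says that, in its range, higher dimension and singularities create no further obstruction.

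For $X=\PP^n$, Theorem~\ref{thm_linear} is due to Buczy\'nska and Buczy\'nski \cite{BB}, see \cite{BJ} for arbitrary characteristic. The corresponding case of Theorem~\ref{thm_scheme} is due to Buczy\'nski and Keneshlou \cite{BK}. Yang \cite[Thm~D]{Ya} shows that $\mathcal S_r$ embeds into the projective space away from $\cac{r-1}(X)$ if $L$ is $(2r-1)$-very ample.

For smooth $X$ in characteristic zero there are ideal-theoretic results in special cases. Agostini and Park \cite[Thm~B]{AP} treat $\dim X\le2$ or $r\le2$, without bounds. On an $n$-fold, nef twists of $\omega_X(n+2)$ suffice for $r=1$ by Sidman and Smith \cite[Thm~1.3]{SS}, and nef twists of $\omega_X(3n+2)$ suffice for $r=2$ by Choi and Park \cite[Thm~1.3]{CP}. We make no claim about ideals. In general the minors do not generate a radical ideal, as the cactus scheme can be non-reduced \cite{Os}.

Our proof borrows several ideas. A constant step of a Hilbert function is used to produce a finite scheme in \cite{BB,BBF}. A constant step of its first difference is used to produce a curve by Bigatti, Geramita and Migliore \cite{BGM}. On that curve we use Green's vanishing argument \cite{Gr1}, in the spirit of \cite{EKS}. The equivalence of (i) and (ii) is a by-product. It is in the tradition of Reider-type theorems \cite{BS} and of Cayley--Bacharach theorems such as \cite{Ba}.

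\subsection{Overview}

Section~\ref{sec_pos} collects properties of $m$-positive line bundles. In Section~\ref{sec_mod} we show that a pairing of small rank between two regular sheaves either comes from a finite quotient or has a curve in its base locus. In Section~\ref{sec_cacti} we apply this twice, first to $A$ and $B$ and then to the ideal of the curve, and prove Theorems~\ref{thm_linear}--\ref{thm_scheme}. Section~\ref{sec_range} proves the corollaries and Theorem~\ref{thm_abelian}. Section~\ref{sec_future} says what is left open.

\section{Positive line bundles}\label{sec_pos}

Let $S$ be the homogeneous coordinate ring of $\PP^N$. All sheaves are coherent. If $\cF$ is $j$-regular, then it is $(j+1)$-regular, $\cF(j)$ is globally generated, and $\bigoplus_{i\ge j}H^0(\cF(i))$ has a linear free resolution over $S$ \cite[Ch.~4]{Ei}. For $Y\subset X$ we write $\cI_Y\subset\cO_X$ for its ideal sheaf and $\cI_YA$ for $\cI_Y\otimes A$. Two elementary facts are used repeatedly.
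\begin{itemize}
\item[(F1)] A map of sheaves that is an isomorphism outside a finite set is surjective on $H^1$. If the map is also surjective, then it is bijective on $H^1$.
\item[(F2)] A torsion-free sheaf of rank one on a curve $C$ of genus $g$ has $H^1=0$ if $h^0>g$ or $\chi\ge g$. Indeed, otherwise it embeds into $\omega_C$ by duality.
\end{itemize}

\subsection{Admissible line bundles}

\begin{lemma}\label{lem_adm}
The line bundle $\cO_X(k)$ is admissible for $k\gg0$. If $X$ is a smooth complex variety of dimension $n\ge1$, then $\omega_X(n+1)$ is admissible.
\end{lemma}

\begin{proof}
For the first claim, (A1) is Fujita's vanishing theorem \cite{Fu} and (A3) is Serre's theorem. Condition (A2) follows from Fujita's theorem for the ideal of the diagonal in $X\times X$.

Let $D=\omega_X(n+1)$. Then (A1) is Kodaira vanishing. For (A2) we follow \cite{BEL}. Let $\beta\colon\tilde X\to X\times X$ be the blow-up of the diagonal, with exceptional divisor $E$, and let $H=\beta^*(\cO(1)\boxtimes\cO(1))$. Then $H(-E)$ is nef and
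\[
\beta^*\bigl((D\otimes P)\boxtimes(D\otimes P')\bigr)(-E)=\omega_{\tilde X}\otimes H(-E)^n\otimes H\otimes\beta^*(P\boxtimes P').
\]
This bundle has no $H^1$ by Kawamata--Viehweg vanishing, which gives (A2). Finally, if $\cN$ is the normal bundle of $X$, then $\cN(-1)$ is globally generated with determinant $D$. The bundle $\cN^*\otimes D(1)$ is an exterior power of it, or zero. This gives (A3).
\end{proof}

An $m$-positive line bundle is $(-m)$-regular. The bundle $D$ is globally generated, so a product of $m$-positive line bundles is $m$-positive. From now on $L=A\otimes B$.

\subsection{Curves of small degree}

\begin{lemma}\label{lem_curves}
Let $C\subset X$ be a curve of degree $e$ and genus $g$, and let $A$ be $m$-positive.
\begin{itemize}
\item[(1)] The sheaf $\cI_C(e)$ is globally generated, and $\cI_CA$ is $(e-m)$-regular.
\item[(2)] The sheaf $\omega_C$ embeds into $\cO_C(e-3)$. In particular $2g-2\le e(e-3)$.
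\item[(3)] If $e\le m$, then $H^0(A)\to H^0(A|_C)$ is surjective, $A\cdot C>2g-2$, and $\omega_C$ embeds into $A|_C$.
\end{itemize}
\end{lemma}

\begin{proof}
By Gruson, Lazarsfeld and Peskine \cite{GLP}, the ideal sheaf of $C$ in $\PP^N$ is $e$-regular. So $\cI_C(e)$ is globally generated. Tensoring a linear resolution with $A$ gives a complex
\[
\dots\to A(-e-1)^{b_1}\to A(-e)^{b_0}\twoheadrightarrow\cI_CA
\]
which is exact outside $C$. Its homology sheaves have no cohomology in degrees at least $2$. The usual diagram chase \cite[Prop.~B.1.2]{La} then gives (1).

A general projection maps $C$ finitely and birationally onto a plane curve of degree $e$. By duality, $\omega_C$ is the conductor ideal tensored with $\cO_C(e-3)$. This gives (2). Item (3) follows, since $A(-m)$ is globally generated.
\end{proof}

The next lemma is a variant of a theorem of Mumford \cite{Mu}. It is needed only for Theorem~\ref{thm_scheme}.

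\begin{lemma}\label{lem_pencil}
With $C$ as above, let $\cG$ be a torsion-free sheaf of rank one on $C$ with $\chi(\cG)\ge g+1$. Then $S_k\otimes H^0(\cG)\to H^0(\cG(k))$ is surjective for $k\ge e$.
\end{lemma}

\begin{proof}
By \cite{GLP} we may replace $S_k$ with $H^0(\cO_C(k))$. By (F2), $\cG$ and its subsheaves of colength one have no $H^1$, so $\cG$ is globally generated. Let $P$ be the line bundle of $g+1$ general points. It gives a base point free pencil, and $H^1(P)=H^1(\cG\otimes P^{-1})=0$. By the pencil trick, $H^0(P)\otimes H^0(\cG)\to H^0(\cG\otimes P)$ is surjective.

Since $ke\ge e^2\ge2g+1$, we have $\cO_C(k)=P(F)$ for an effective Cartier divisor $F$. So the image of our map contains $H^0(\cG\otimes P)$. It also surjects onto $H^0(\cG(k)|_F)$, because $\cO_C(k)$ separates $F$ and $\cG$ is globally generated.
\end{proof}

\subsection{Multiplication of sections}

A subscheme $Y\subset X$ is an \emph{enlargement of length $t$} of a curve $C$ if $C\subset Y$ and $\cI_C/\cI_Y$ has finite length $t$.

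\begin{lemma}\label{lem_mult}
Let $A$, $B$ be $m$-positive with $m\ge1$. Let $Y$ be finite, or an enlargement of a curve $C$ of degree at most $m$. If $\cI_YA$ is $0$-regular, then $H^0(\cI_YA)\otimes H^0(B)\to H^0(\cI_YL)$ is surjective.
\end{lemma}

\begin{proof}
Let $\cK$ be the kernel of $H^0(B)\otimes\cO_X\to B$. It suffices to show $H^1(\cK\otimes\cI_YA)=0$. By (A1) and (A2) we have $H^1(\cK\otimes A)=0$. So we need $H^0(\cK\otimes A)\to H^0(\cK\otimes A|_Y)$ to be surjective.

Restricting a linear resolution of $B$ from $\PP^N$ to $X$ gives exact sequences
\[
0\to\cE\to\cO_X(-1)^{b_1}\to\cK\to0,\qquad
\cO_X(-2)^{b_2}\to\cE\to\cJ_X/\cJ_X^2\otimes B\to0.
\]
The first consists of vector bundles, and the last term of the second is $\mathcal Tor_1^{\PP^N}(B,\cO_X)$. The map $H^0(A(-1))\to H^0(A(-1)|_Y)$ is surjective by regularity. So it is enough to have $H^1(\cE\otimes A|_Y)=0$.

This is clear for finite $Y$. Otherwise we may replace $Y$ by $C$, by (F1). By (A3), $\cE\otimes A|_C$ is an extension of quotients of sums of copies of $A(-2)|_C$ and of $L\otimes D^{-1}(-1)|_C$. With $e=\deg C$, both have degree at least $e(e-2)>2g(C)-2$, so they have no $H^1$.
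\end{proof}

For a subscheme $Y\subset X$ and a subspace $V\subset H^0(A|_Y)$, put
\[
\cK_V=\ker(V\otimes\cO_Y\to A|_Y),\qquad
\cK'_V=\operatorname{im}\bigl(\textstyle\bigwedge^2V\otimes A^{-1}|_Y\to V\otimes\cO_Y\bigr).
\]
Thus $\cK'_V\subset\cK_V$ is the sheaf of Koszul relations. The quotient $\cK_V/\cK'_V$ is annihilated by the ideal of the base scheme of $V$.

\begin{lemma}\label{lem_green}
Let $Y$ be an enlargement of a curve $C$ of genus $g$, with $A\cdot C\le B\cdot C$. Suppose $V\subset H^0(A|_Y)$ injects into $H^0(A|_C)$ and $\dim V\ge g+1+\eps(C)$. Let $Z\subset Y$ be the base scheme of $V$, which is finite. Then:
\begin{itemize}
\item[(1)] $H^1(\cK'_V\otimes B)=0$;
\item[(2)] $V\cdot H^0(B|_Y)$ consists of all sections of $L|_Y$ vanishing on $Z$;
\item[(3)] $A|_Y$ and $B|_Y$ separate $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
For (1) we may assume $Y=C$ by (F1), and $w=\dim V\ge2$. Put $P=B\otimes A^{-1}|_C$. We claim that
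\[
h^0(\omega_C\otimes P^{-1})=h^1(P)\le w-2.
\]
This is clear if $g=0$ or $P$ is trivial. Otherwise $h^0(P)\le\deg P$. Indeed, this is obvious in degree $0$. In positive degree its failure would give, after subtracting smooth points, a line bundle of degree one with two independent sections, which forces $C\simeq\PP^1$. So $h^1(P)\le g-1\le w-2$ by Riemann--Roch.

Choose general points $x_1,\dots,x_w\in C$ and a basis $v_1,\dots,v_w$ of $V$ such that $v_i(x_j)\ne0$ exactly when $i=j$. A homomorphism $\cK'_V\otimes B\to\omega_C$ is given by sections $\phi_{jk}=-\phi_{kj}$ of $\omega_C\otimes P^{-1}$, for $j\ne k$, which satisfy
\[
v_i\phi_{jk}+v_j\phi_{ki}+v_k\phi_{ij}=0.
\]
Hence $\phi_{jk}$ vanishes at the $w-2$ general points $x_i$ with $i\ne j,k$, and so it is zero. By duality this proves (1). By (F1) also $H^1(\cK_V\otimes B)=0$, which gives (2).

Let $\cI\subset\cO_C$ be the ideal of $Z\cap C$. Since $h^0(\cI A)>g$, (F2) gives $H^1(\cI A)=0$. Then $\chi(\cI B)\ge\chi(\cI A)>g$, so $H^1(\cI B)=0$. By (F1) the same vanishings hold for the ideal of $Z$ in $Y$, which gives (3).
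\end{proof}

\section{Graded modules of sections}\label{sec_mod}

\subsection{Hilbert functions}

\begin{lemma}\label{lem_hilb}
Let $Q$ be a finitely generated graded $S$-module generated in degree $-m$. Let $d=j+m\ge1$ and let $\ell$ be a general linear form.
\begin{itemize}
\item[(1)] If $\dim(Q/\ell Q)_j\ge e$, where $1\le e\le d+1$, then $\dim Q_j\ge\varphi(e):=e(d+1)-\binom e2$.
\item[(2)] If $\dim Q_j\le d$, then $Q_i=\ell Q_{i-1}$ for all $i\ge j$.
\end{itemize}
\end{lemma}

\begin{proof}
We use Green's hyperplane restriction theorem \cite{Gr2}, \cite[Thm~4.2.12]{BH}. It says that if $\dim(S/I)_d=\sum_i\binom{k_i}i$ is the $d$-th Macaulay representation, then $\dim(S/(I,\ell))_d\le\sum_i\binom{k_i-1}i$. This bound is non-decreasing in $\dim(S/I)_d$. Its value at
\[
\varphi(e)-1=\sum_{i=d+2-e}^{d}\binom{i+1}{i}+\sum_{i=1}^{d+1-e}\binom ii
\]
is $e-1$. This proves (1) for cyclic $Q$.

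In general, filter $Q$ with cyclic quotients $Q^a$ generated in degree $-m$. By right exactness there are integers $0\le e_a\le\dim(Q^a/\ell Q^a)_j$ with sum $e$. Then $\dim Q_j\ge\sum\varphi(e_a)\ge\varphi(e)$. Under the hypothesis of (2), the case $e=1$ shows that $Q/\ell Q$ vanishes in degree $j$, and hence in all higher degrees.
\end{proof}

For a $(-m)$-regular sheaf $\cF$ on $\PP^N$ put $\Gamma(\cF)=\bigoplus_{j\ge-m}H^0(\cF(j))$. The next lemma replaces Gotzmann persistence. Its proof is the commuting matrices argument familiar from flat extension theorems \cite{CF}; compare also \cite[\S2]{Ya}.

\begin{lemma}\label{lem_flat}
Let $Q=\Gamma(\cF)/W$ be a graded quotient and $j>-m$. Suppose a linear form $\ell$ gives a surjection $Q_{j-1}\to Q_j$ and a bijection $Q_j\to Q_{j+1}$. Then there is a $j$-regular subsheaf $\cF'\subset\cF$ of colength $\dim Q_j$ such that $H^0(\cF'(i))=W_i$ for $i=j,j+1$.
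\end{lemma}

\begin{proof}
For $x\in S_1$ let $T_x=\ell^{-1}x\colon Q_j\to Q_j$. These operators commute, because $\ell T_yT_x(\ell v)=xyv$ for $v\in Q_{j-1}$. They make $Q_j$ a module over $S/(\ell-1)$, that is, a sheaf $\cT$ of finite length supported in $\{\ell\ne0\}$. We have $H^0(\cT(i))=Q_i$ for $i=j,j+1$, compatibly with multiplication by $S_1$.

The module $\Gamma(\cF)_{\ge j}$ has a linear presentation. Hence its projections to $Q_j$ and $Q_{j+1}$ extend to a surjection onto $\bigoplus_{i\ge j}H^0(\cT(i))$. Let $\cF'$ be the kernel of the resulting map $\cF\to\cT$. Since $Q_j=\ell Q_{j-1}$ and $\ell$ is invertible on $\cT$, the map $H^0(\cF(j-1))\to H^0(\cT(j-1))$ is surjective. So $H^1(\cF'(j-1))=0$. In degrees at least $2$, the twists of $\cF'$ and $\cF$ have the same cohomology.
\end{proof}

\subsection{Apolarity for a pair of sheaves}

Let $\cF$ and $\cG$ be $(-m)$-regular sheaves on $\PP^N$ and let $p$ be a functional on $H^0(\cF\otimes\cG)$. For each $j$ it gives a pairing
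\[
H^0(\cF(j))\times H^0(\cG(-j))\to\kk.
\]
Denote its rank by $h(j)$, its left kernel by $W_j$ and its right kernel by $W'_{-j}$.

\begin{prop}\label{prop_dich}
Let $\delta\ge0$ be an integer with $m>3\delta$ and $h(0)\le(\delta+1)(m-3\delta)$. Then one of the following holds.
\begin{itemize}
\item[(a)] There are $0$-regular subsheaves $\cF'\subset\cF$ and $\cG'\subset\cG$, both of colength $h(0)$, with $H^0(\cF')=W_0$ and $H^0(\cG')=W'_0$.
\item[(b)] After possibly exchanging $\cF$ and $\cG$, there are an integer $0\le i<\delta$ and a curve $C$ of degree at most $\delta$ such that $h(-i)\le h(0)+\delta^2$ and $C$ lies in the support of
\[
\cQ_i=\operatorname{coker}\bigl(W_{-i}\otimes\cO\to\cF(-i)\bigr).
\]
\end{itemize}
\end{prop}

\begin{proof}
The kernels form submodules $W\subset\Gamma(\cF)$ and $W'\subset\Gamma(\cG)$. Let $Q$ and $Q'$ be the quotients. For $|j|\le m$ the spaces $Q_j$ and $Q'_{-j}$ are dual. Take a general linear form $\ell$, and put $c(j)=\dim(Q/\ell Q)_j$ and $c'(j)=\dim(Q'/\ell Q')_j$. By duality, the kernel of $\ell\colon Q_{j-1}\to Q_j$ has dimension $c'(1-j)$. Hence
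\begin{equation}\label{eq_diff}
h(j-1)=h(j)-c(j)+c'(1-j)\qquad\text{for }-m<j\le m.
\end{equation}
If $c(0)=c'(0)=0$, then also $c(1)=c'(1)=0$. So $\ell$ is bijective between degrees $-1$, $0$ and $1$ in both modules, and Lemma~\ref{lem_flat} gives (a).

By symmetry we may now assume $c(0)>0$. Lemma~\ref{lem_hilb}(1) with $e=\delta+1$ gives $c'(0)\le\delta$. Lemma~\ref{lem_hilb}(2) for the module $Q'/\ell Q'$ then gives $c'(j)\le\delta$ for all $j\ge0$. By \eqref{eq_diff}, for $0\le i\le\delta$ we get
\[
h(-i)\le h(0)+\delta^2\le(\delta+1)(m-2\delta)<(\delta+1)(m-i+1)-\tbinom{\delta+1}2.
\]
So $c(-i)\le\delta$ by Lemma~\ref{lem_hilb}(1). Also $c(-i)\ge1$, because $c(0)>0$.

Put $\bar Q=Q/\ell Q$. As $c(-\delta)\le m-\delta$, a second general linear form maps $\bar Q_{j-1}$ onto $\bar Q_j$ for all $j\ge-\delta$. Thus
\[
\delta\ge c(-\delta)\ge\dots\ge c(0)\ge1,
\]
and $c(-i-1)=c(-i)$ for some $0\le i<\delta$. Apply Lemma~\ref{lem_flat} to $\bar Q$ and this second form, with $j=-i-1$. It shows that $W_{-i}+\ell H^0(\cF(-i-1))$ generates a subsheaf of colength $c(-i)$ in $\cF(-i)$. In other words, the restriction of $\cQ_i$ to the hyperplane $\{\ell=0\}$ has length between $1$ and $\delta$.

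The finitely many sheaves $\cQ_i$ do not depend on $\ell$, so the hyperplane is general with respect to them. Hence the support of $\cQ_i$ has dimension one, and every curve in it has degree at most $\delta$.
\end{proof}

\section{Cactus varieties}\label{sec_cacti}

\subsection{Sufficiency: reduction to one curve}\label{sec_suff}

In this subsection $r\ge1$, the line bundles $A$ and $B$ are $m$-positive, and
\begin{equation}\label{eq_setting}
\text{either}\quad m=r,\ \delta=0,\qquad\text{or}\quad m\ge4\sqrt r,\ \delta=\lfloor\tfrac13\sqrt r\rfloor.
\end{equation}
In both cases $m\ge12\delta$ and $9\delta^2\le r\le(\delta+1)(m-3\delta)$. We assume that $\rho(C)\ge r$ for every curve of degree at most $\delta$. For such a curve and $0\le k\le3\delta$, Lemma~\ref{lem_curves}(3) and Riemann--Roch give
\begin{equation}\label{eq_big}
\rk\bigl(H^0(A(-k))\to H^0(A(-k)|_C)\bigr)\ge r+1-k\delta,
\end{equation}
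and the same holds for $B$. So one curve uses up most of the rank $r$. The next lemma says that no room is left for a second one.

\begin{lemma}\label{lem_small}
\begin{itemize}
\item[(1)] Let $\cF$ and $\cG$ be $(2\delta-m)$-regular sheaves on $X$. Suppose each is a quotient of a sum of copies of $A(-2\delta)$ or of $B(-2\delta)$. Then every functional on $H^0(\cF\otimes\cG)$ with $h(0)\le2\delta^2$ satisfies \textup{(a)} of Proposition~\ref{prop_dich}.
\item[(2)] Let $Y$ be an enlargement of length at most $2\delta^2$ of a curve $C$ of degree at most $\delta$. Then $\cI_YA(-\delta)$ and $\cI_YB(-\delta)$ are $0$-regular.
\end{itemize}
\end{lemma}

By Lemma~\ref{lem_curves}(1), the sheaves $\cI_CA(-i)$ and $\cI_CB(-i)$ satisfy the hypothesis of (1) if $0\le i\le\delta$ and $\deg C\le\delta$. So do the line bundles $B(i)$ for $i\ge0$, and all sheaves of finite length on $X$.

\begin{proof}
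(1) Proposition~\ref{prop_dich} applies with $m-2\delta$ in place of $m$. Suppose (b) holds. By symmetry we may assume that $\cF$ is a quotient of a sum of copies of $A(-2\delta)$. Let $\cQ\ne0$ be $\cQ_i|_C$ modulo torsion. One of the composite maps $A(-2\delta-i)\to\cF(-i)\to\cQ$ is non-zero, and so it embeds $A(-2\delta-i)|_C$ into $\cQ$. By \eqref{eq_big}, the map $H^0(\cF(-i))\to H^0(\cQ)$ has rank at least $r+1-3\delta^2>6\delta^2$. But this map kills $W_{-i}$, so its rank is at most $h(-i)\le3\delta^2$. This is a contradiction.

(2) Put $\cF=\cI_CA(-\delta)$ and $\cT=\cF/\cI_YA(-\delta)$. Let $\cG$ be the sheaf of finite length corresponding to the dual module $H^0(\cT)^*$. Evaluation defines a functional on $H^0(\cF\otimes\cG)$ with $W_0=H^0(\cI_YA(-\delta))$ and $h(0)\le\operatorname{length}\cT$. By (1), $W_0$ generates a $0$-regular subsheaf $\cF'$ of colength $h(0)$. As $\cF'\subset\cI_YA(-\delta)$, comparing colengths gives equality. The same argument applies to $B$.
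\end{proof}

\begin{prop}\label{prop_span}
Let $p\in\PP(H^0(L)^*)$ and $s=\rk M_{A,B}(p)\le r$. Then $p\in\spn R$ for a subscheme $R$ of degree $s$, and the kernels of $M_{A,B}(p)$ are $H^0(\cI_RA)$ and $H^0(\cI_RB)$. Moreover, one of the following holds:
\begin{itemize}
\item[($\alpha$)] $\cI_RA$ and $\cI_RB$ are $0$-regular;
\item[($\beta$)] $R$ lies in an enlargement of length at most $2\delta^2$ of a curve $C$ of degree at most $\delta$.
\end{itemize}
\end{prop}

\begin{proof}
Once $R$ is found, the claim on kernels follows by comparing codimensions. Apply Proposition~\ref{prop_dich} to $A$, $B$ and $p$.

In case (a) write $\cF'=\cI_RA$, so that $\deg R=s$. By Lemma~\ref{lem_mult}, $p$ kills $W_0\cdot H^0(B)=H^0(\cI_RL)$, that is, $p\in\spn R$. The sheaf $\cG'$ is generated by the right kernel $H^0(\cI_RB)$ and has colength $s$. So $\cG'=\cI_RB$, and ($\alpha$) holds.

In case (b) we may assume that $W_{-i}\subset H^0(\cI_CA(-i))$. We first confine $p$ to an enlargement of $C$. Consider $\cF=\cI_CA(-i)$, $\cG=B(i)$ and the restriction of $p$ to $H^0(\cI_CL)$. The pairing of $H^0(\cF)$ with $H^0(\cG)$ has left kernel $W_{-i}$. By \eqref{eq_big}, its rank is at most
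\[
(r+\delta^2)-(r+1-\delta^2)<2\delta^2.
\]
Lemma~\ref{lem_small}(1) gives an enlargement $Y$ of $C$ of length at most $2\delta^2$ such that $\cI_YA(-i)$ is $0$-regular with space of sections $W_{-i}$. Then
\[
H^0(\cI_YA)=S_i\cdot W_{-i}\subset W_0.
\]
By Lemma~\ref{lem_mult}, $p$ kills $H^0(\cI_YL)$. So $p$ is induced by a functional $\bar p$ on $H^0(L|_Y)$.

By Lemma~\ref{lem_small}(2), $H^0(A)$ and $H^0(B)$ surject onto $H^0(A|_Y)$ and $H^0(B|_Y)$. So $\bar p$ pairs these two spaces with rank $s$. The situation is again symmetric in $A$ and $B$, and we may assume $A\cdot C\le B\cdot C$. The image of the left kernel in $H^0(A|_C)$ has dimension at least
\[
A\cdot C+1-g(C)-r\ge g(C)+1+\eps(C).
\]
Choose a subspace $V\subset H^0(A|_Y)$ of the left kernel that maps isomorphically onto this image. By Lemma~\ref{lem_green}, $\bar p$ is induced by a functional $q$ on $H^0(L|_Z)$, where $Z\subset Y$ is finite and is separated by both $A$ and $B$.

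Trivialise $A$ and $B$ on $Z$. The form $(a,b)\mapsto q(ab)$ on the algebra $H^0(\cO_Z)$ then has rank $s$. Its radical is an ideal of codimension $s$ on which $q$ vanishes. This ideal defines the required $R\subset Z$, and ($\beta$) holds.
\end{proof}

\begin{cor}\label{cor_va}
The matrix $M_{A,B}$ has $\Det_r$. The line bundles $A$ and $B$ are $r$-very ample. If $\deg R\le r$, then $\cI_RA$ and $\cI_RB$ are globally generated.
\end{cor}

\begin{proof}
The first claim is immediate from Proposition~\ref{prop_span}.

Suppose $\deg Z\le r+1$ and a non-zero functional $\lambda$ on $H^0(A|_Z)$ kills $H^0(A)$. Our assumptions persist if $B$ is replaced by $B(k)$ with $k\gg0$. So we may assume that $\cI_ZB$ is globally generated and that $L$ separates $Z$. Choose $u\in H^0(B)$ with no zeros on $Z$ and put $p(w)=\lambda(w|_Z/u)$. Then $p\ne0$. The right kernel of $M_{A,B}(p)$ contains $u$ and $H^0(\cI_ZB)$, so it has codimension at most $r$ and no base points. This contradicts Proposition~\ref{prop_span}. Hence $A$ is $r$-very ample, and so is $B$ by symmetry.

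Finally, if $\cI_RA$ were not globally generated, its sections would lie in a subsheaf of colength one. That subsheaf would define a scheme of degree at most $r+1$ not separated by $A$. The same holds for $B$.
\end{proof}

\subsection{Necessity: points of small rank on a curve}

The following test holds for any projective scheme and any splitting of a very ample line bundle.

\begin{lemma}\label{lem_zero}
If $s=\rk M_{A,B}(p)$ and $p\in\cac s(X)$, then there is a point of $X$ at which all sections in both kernels of $M_{A,B}(p)$ vanish.
\end{lemma}

\begin{proof}
On the locus of rank exactly $s$ the kernels form vector bundles. As $X$ is proper, having a common zero is a closed condition on this locus. The locus meets $\cac s(X)$ in an open subset, so we may assume $p\in\spn R$ with $1\le\deg R\le s$. Then the kernels are $H^0(\cI_RA)$ and $H^0(\cI_RB)$, by comparing codimensions.
\end{proof}

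\begin{lemma}\label{lem_point}
Let $A$ and $B$ be globally generated line bundles of degrees $a,b>0$ on a curve $C$ of genus $g$. Suppose $a>2g-2$ and $\omega_C$ embeds into $A$.
\begin{itemize}
\item[(1)] There is a subscheme $Z\subset C$ of degree $a-2g+2$ not separated by $A$.
\item[(2)] If $g>0$ or $b\ge a+2$, then there is $p\ne0$ with $\rk M_{A,B}(p)\le a-2g+1-\eps(C)$ such that the two kernels have no common zero.
\end{itemize}
\end{lemma}

\begin{proof}
Write the image of $\omega_C$ as $\cI_ZA$. Then $\deg Z=a-2g+2$. Since $H^1(\omega_C)\ne0=H^1(A)$, a non-zero functional $\lambda$ on $H^0(A|_Z)$ kills $H^0(A)$. This is (1).

Under the hypothesis of (2), one of $H^0(\cI_ZA)$ and $H^0(\cI_ZB)$ is non-zero. So their common zeros form a finite set containing the support of $Z$. Choose $u\in H^0(B)$ with no zeros on this set, and put $p(w)=\lambda(w|_Z/u)$. As $H^1(\omega_C\otimes B)=0$, the bundle $A\otimes B$ separates $Z$, so $p\ne0$.

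The left kernel contains $H^0(\cI_ZA)$. The right kernel contains $H^0(\cI_ZB)$ and $u$. Hence they have no common zero, and the rank is less than the dimension of the image of $H^0(B)$ in $H^0(B|_Z)$. By (1), this dimension is at most $\deg Z-\eps(C)$.
\end{proof}

\begin{prop}\label{prop_nec}
Let $A$, $B$ be $m$-positive, and let $C\subset X$ be a curve of degree at most $m$ which is not balanced. If $M_{A,B}$ has $\Det_r$, then $\rho(C)\ge r$.
\end{prop}

\begin{proof}
We may assume $A\cdot C\le B\cdot C$. By Lemma~\ref{lem_curves}, all sections of $A$, $B$ and $L$ lift from $C$ to $X$, and Lemma~\ref{lem_point}(2) applies. It gives $p\in\spn C$ of rank $s\le\rho(C)+1$ whose kernels have no common zero on $C$. They have none elsewhere, because the left kernel contains $H^0(\cI_CA)$ and $\cI_CA$ is globally generated. By Lemma~\ref{lem_zero}, $p\notin\cac s(X)$. Therefore $s>r$.
\end{proof}

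\begin{proof}[Proof of Theorems~\ref{thm_linear} and~\ref{thm_main}]
Corollary~\ref{cor_va} in the first case of \eqref{eq_setting} gives Theorem~\ref{thm_linear}. In the second case it shows that (i) implies (ii) and (iii). Assume (ii). By Lemmas~\ref{lem_curves}(3) and~\ref{lem_point}(1), every curve of degree at most $\frac13\sqrt r$ has $A\cdot C\ge2g(C)+r$, and likewise for $B$. The inequality is strict if $\eps(C)=1$, so (i) holds. The last assertion follows from Proposition~\ref{prop_nec}.
\end{proof}

\subsection{Scheme structure}

We return to the assumptions of \S\ref{sec_suff}.

\begin{lemma}\label{lem_koszul}
Let $R$ be as in Proposition~\ref{prop_span}. After possibly exchanging $A$ and $B$, the space $W=H^0(\cI_RA)$ satisfies $H^1(X,\cK'_W\otimes B)=0$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor_va} the base scheme of $W$ is $R$, so $\cI_R\cK_W\subset\cK'_W$. In case ($\alpha$) put $Y=R$. In case ($\beta$) put $Y=C\cup R$ and assume $A\cdot C\le B\cdot C$; then Lemma~\ref{lem_small}(2) applies to $Y$. Let $U=H^0(\cI_YA)\subset W$. We first show that
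\begin{equation}\label{eq_KU}
H^1(\cI_R\cK_U\otimes B)=0.
\end{equation}
Lemma~\ref{lem_mult} and $H^1(B)=0$ give $H^1(\cK_U\otimes B)=0$. So we need $H^0(\cK_U\otimes B)$ to surject onto $H^0(\cK_U\otimes B|_R)$.

In case ($\alpha$) this holds because, by regularity, $\cK_U(1)$ is globally generated and $B(-1)$ separates $R$. Here $U=W$, and (F1) finishes the proof.

In case ($\beta$) let $\cN$ be the kernel of $S_\delta\otimes\cO_X\to\cO_X(\delta)$. The sheaf $\cF=\cI_YA(-\delta)$ is $0$-regular and $\delta\ge1$. Hence $H^0(\cF)\otimes S_\delta\to U$ is surjective, and its kernel generates the kernel of $H^0(\cF)\otimes\cO_X(\delta)\to\cI_YA$. It follows that $H^0(\cF)\otimes\cN\to\cK_U$ is surjective. So it suffices to show $H^1(\cN\otimes\cI_RB)=0$.

If $H^1(\cG)=0$, then $H^1(\cN\otimes\cG)$ is the cokernel of $S_\delta\otimes H^0(\cG)\to H^0(\cG(\delta))$. It vanishes for $\cG=\cI_YB$ by regularity. The quotient $\cG=\cI_RB/\cI_YB$ is a subsheaf of $B|_C$ of colength at most $r$, so $\chi(\cG)\ge g(C)+1$. For this sheaf the vanishing follows from (F2) and Lemma~\ref{lem_pencil}. This proves \eqref{eq_KU}.

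Now $V=W/U\subset H^0(A|_Y)$ injects into $H^0(A|_C)$ with codimension at most $r$, so Lemma~\ref{lem_green} applies to it. Consider the projection $\pi\colon\cK'_W\to V\otimes\cO_X$. Its kernel lies between $\cI_R\cK_U$ and $\cK_U$, so $H^1(\ker\pi\otimes B)=0$ by \eqref{eq_KU} and (F1). The Koszul relations between $W$ and $U$ show that $\operatorname{im}\pi$ contains $V\otimes\cI_Y$, and the quotient is $\cK'_V$. Since $H^1(\cI_YB)=H^1(\cK'_V\otimes B)=0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_scheme}]
By Corollary~\ref{cor_va} the bundle $\mathcal S_r$ is defined. On $\mathcal S_r$ the matrix factors through a vector bundle of rank $r$, so the morphism exists. Over the locus of rank $r$, we show that it is bijective on $\Lambda$-points for every finite local $\kk$-algebra $(\Lambda,\mathfrak m)$. It is then \'etale and bijective on closed points, hence an isomorphism.

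A $\Lambda$-point of that locus is given by a functional $\tilde p\colon H^0(L)\otimes\Lambda\to\Lambda$ for which all minors of size $r+1$ vanish and some minor of size $r$ is a unit. So its left kernel $\tilde W\subset H^0(A)\otimes\Lambda$ is a direct summand of corank $r$. It reduces modulo $\mathfrak m$ to $W=H^0(\cI_RA)$, with $R$ as in Proposition~\ref{prop_span}. We order $A$ and $B$ as in Lemma~\ref{lem_koszul}. We must find a unique flat $\tilde R\subset X_\Lambda$ of degree $r$ such that $\tilde p$ kills $H^0(\cI_{\tilde R}L)$.

For any such $\tilde R$, Corollary~\ref{cor_va} and Nakayama's lemma show that $H^0(\cI_{\tilde R}A)$ is a summand of corank $r$ which generates $\cI_{\tilde R}A$. It lies in $\tilde W$, so it equals $\tilde W$. This proves uniqueness.

For existence, let $\tilde R$ be the base scheme of $\tilde W$. Its closed fibre is $R$. On $X_\Lambda$ consider
\[
\cC=\operatorname{coker}\bigl(\textstyle\bigwedge^3\tilde W\otimes A^{-2}\to\bigwedge^2\tilde W\otimes A^{-1}\bigr),\qquad
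\tilde\cK=\ker(\tilde W\otimes\cO\to A),
\]
and put $\cC_0=\cC/\mathfrak m\cC$. Outside $R$ the Koszul complex is locally split exact. So the natural maps
\[
\cC_0\twoheadrightarrow\cK'_W,\qquad
\cC_0\otimes\mathfrak m^i/\mathfrak m^{i+1}\twoheadrightarrow\mathfrak m^i\cC/\mathfrak m^{i+1}\cC,\qquad
\cC\to\tilde\cK
\]
are isomorphisms there. By Lemma~\ref{lem_koszul} and (F1) we find successively that $\cC_0\otimes B$, $\cC\otimes B$ and $\tilde\cK\otimes B$ have no $H^1$. Thus $H^0(\cI_{\tilde R}L)=\tilde W\cdot H^0(B)$, and $\tilde p$ kills this space. In particular $H^0(\cI_{\tilde R}A)=\tilde W$. By Nakayama's lemma, $H^0(A|_{\tilde R})=(H^0(A)\otimes\Lambda)/\tilde W$. This module is free of rank $r$, so $\tilde R$ is flat.
\end{proof}

\section{The range of the criterion}\label{sec_range}

\subsection{Cones and powers of a line bundle}

\begin{proof}[Proof of Corollary~\ref{cor_cone}]
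We may assume that $\cO_X(1)$ is among the generators $N_1,\dots,N_k$ of $\sigma$. For each set of generators whose sum is not ample, including the empty set, fix a curve on which all of them have degree zero. It exists because the sum is globally generated.

Write the class of $A\otimes D^{-1}$ as $\sum a_iN_i$, with the generators ordered so that $a_1\ge\dots\ge a_k\ge0$. Let $j$ be minimal such that $N_1+\dots+N_j$ is ample. Then $A$ is $\lfloor\eta a_j\rfloor$-positive, for a constant $\eta>0$. The curve fixed for $N_1,\dots,N_{j-1}$ has $A\cdot C\le D\cdot C+a_j\sum_iN_i\cdot C$. The same applies to $B$. Hence there is a constant $\kappa$ such that one of the fixed curves satisfies
\[
\min(A\cdot C,B\cdot C)\le\kappa(m+1).
\]
Choose $m_0\ge2$ larger than the degrees of the fixed curves, and such that $16\kappa(m+1)\le m^2$ for $m\ge m_0$.

In (1), $r$-very ampleness gives $r\le\min(A\cdot C,B\cdot C)$, so $m\ge4\sqrt r$. By Lemma~\ref{lem_point}(1) applied to $B$, no curve of degree at most $m$ has $B\cdot C=2g(C)+r$. So condition (ii) of Theorem~\ref{thm_main} holds.

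In (2), let $r$ be the stated minimum. It is positive by Lemma~\ref{lem_curves}(2), and at most $\kappa(m+1)$. So Theorem~\ref{thm_main} gives $\Det_r$, and Proposition~\ref{prop_nec} excludes $\Det_{r+1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_asymp}]
There is $\eta>0$ such that $P^k$ is $\lceil\eta k\rceil$-positive for $k\gg0$. A curve of degree $e\le\eta k/2$ has $2g(C)\le e^2$, so
\[
P^k\cdot C-2g(C)\ge\max(\mu k-e^2,\ e\eta k/2)>\mu k-c
\]
for an integer $c$ independent of $k$ and $C$. Apply Theorem~\ref{thm_main} with $r=\mu k-c$, $A=P^k$, and $B=P^k$ or $P^{k+1}$. This gives the lower bound. It also shows that $P^k$ is $(\mu k-c)$-very ample for $k\gg0$.

Now let $P\cdot C=\mu$, $g(C)>0$ and $e=\deg C$. Put $L=P^d$ with $d\gg0$, and suppose that a matrix $M$ has $\Det_r$ for $r=\lfloor\mu d/2\rfloor+1$. For a fixed $k_0$ the bundle $P^{k_0}(-e)$ is globally generated. So $L(-e)$, and hence $L$, is $r$-very ample by the previous paragraph. By properness of the Hilbert scheme, $\cac s(X)$ is then a union of spans for $s\le r$, with no closure needed.

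As $\cI_C(e)$ is globally generated, for $\deg R\le r$ the space $H^0(\cI_CL)$ surjects onto the image of $\cI_CL$ in $L|_R$. This gives $\spn R\cap\spn C=\spn{R\cap C}$. Therefore
\begin{equation}\label{eq_cut}
\cac s(X)\cap\spn C=\cac s(C)\qquad\text{for }s\le r.
\end{equation}

The matrix $M$ has rank exactly one at every point of $C$, so its image on $C$ is a line bundle. Hence $M|_C=(a_ib_j)$, where the $a_i$ and $b_j$ are sections of globally generated line bundles $A'$ and $B'$ with $A'\otimes B'=L|_C$. Say $\deg A'\ge\deg B'$. On $\spn C=\PP(H^0(L|_C)^*)$ we have
\[
\rk M\le\rk M_{A',B'}\le h^0(B')\le r.
\]
By $\Det_r$ and \eqref{eq_cut}, every $p\in\spn C$ lies in $\cac s(C)$ for $s=\rk M_{A',B'}(p)$. If $\deg B'=0$, this gives $\spn C=C$, which is absurd. Otherwise Lemma~\ref{lem_point}(2) applies, since $\deg A'$ is large, and we contradict Lemma~\ref{lem_zero}.
\end{proof}

\subsection{An obstruction that is not a curve}

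\begin{proof}[Proof of Theorem~\ref{thm_abelian}]
For $v\in\mathbb Z^2$ let $\theta(v)$ be the numerical class of the pullback of a line bundle of degree one under $(x,y)\mapsto v_1x+v_2y$. It is quadratic in $v$. So it extends to $\mathbb R^2$, with non-zero nef values for $v\ne0$. Let $\tau$ be the automorphism $(x,y)\mapsto(2x+y,x+y)$. The eigenvectors of its matrix give linearly independent nef classes $\theta_\pm$ with $\tau^*\theta_\pm=\gamma^{\pm1}\theta_\pm$, where $\gamma>1$.

Fix a line bundle $G_0$ with
\[
G_0\cdot\theta_+>2D(1)\cdot\theta_+,\qquad -G_0\cdot\theta_->2D(1)\cdot\theta_-.
\]
It has opposite signs on two nef classes. So $c=-\frac12G_0\cdot G_0$ is positive, by the Hodge index theorem. For $G=G_0^m$ we have $h^0(G)=h^2(G)=0$, and hence $h^1(G)=cm^2=r$.

We may assume $k\ge r+2$. The line bundles
\[
A=D(m)\otimes(\tau^{j})^*\cO_X(k),\qquad B=D(m)\otimes(\tau^{-j})^*\cO_X(k)
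\]
are $m$-positive and $k$-very ample. As $j\to\infty$, we have $A\cdot\theta_+\to D(m)\cdot\theta_+$ and $B\cdot\theta_-\to D(m)\cdot\theta_-$. So for $j\gg0$, each of $A^2\otimes G^{-1}$ and $B^2\otimes G$ is negative on a nef class, and has no sections.

Let $0\ne\phi\in H^1(G^{-1})$. If $a_1,a_2\in H^0(A)$ have a finite common zero scheme $Z$, then the Koszul sequence
\[
0\to G^{-1}\to(A\otimes G^{-1})^{\oplus2}\to\cI_Z\otimes A^2\otimes G^{-1}\to0
\]
shows that $a_1\phi$ and $a_2\phi$ are not both zero. Hence all sections in $\{a\in H^0(A)\mid a\phi=0\}$ vanish on a common curve. By $k$-very ampleness, this space has codimension at least $k+1$. So for every $x\in X$ the subspace $H^0(\cI_xA)\cdot\phi\subset H^1(A\otimes G^{-1})$ has dimension at least $k$.

The pairs $(x,[\phi])$ form a variety of dimension $r+1<k$. Therefore a general $\xi\in H^1(G\otimes A^{-1})=H^1(A\otimes G^{-1})^*$ annihilates none of these subspaces. By Serre duality this means
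\begin{equation}\label{eq_xi}
H^0(\cI_xA)\cdot\xi=H^1(G)\qquad\text{for all }x\in X.
\end{equation}
In the same way, a general $\zeta\in H^1(G^{-1}\otimes B^{-1})$ satisfies $H^0(B)\cdot\zeta=H^1(G^{-1})$.

Define $p(w)=w\,\xi\cup\zeta\in H^2(\cO_X)\simeq\kk$ for $w\in H^0(L)$. Then $p(ab)$ is the Serre pairing of $a\xi$ with $b\zeta$. So $M_{A,B}(p)$ has rank $r$, and its left kernel is $\{a\mid a\xi=0\}$. By \eqref{eq_xi} this kernel has no base points. Lemma~\ref{lem_zero} gives $p\notin\cac r(X)$.
\end{proof}

\section{Open problems}\label{sec_future}

\subsection{Balanced curves}
If the only curves violating condition (i) of Theorem~\ref{thm_main} are balanced, we do not decide whether $\Det_r$ holds. We expect that reducible and non-reduced one-dimensional schemes enter the answer in this case.

\subsection{Lower strata and constants}
Theorem~\ref{thm_scheme} says nothing along $\cac{r-1}(X)$, nor about saturation of the ideal of minors. Theorem~\ref{thm_abelian} determines only the order of growth in $m\ge4\sqrt r$, and we do not claim that the constant $4$ is the best possible.

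\end{document}
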